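\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\It}{I_{\rm tot}}
\title{\bf The Power Spectrum of Gravitational Waves after a Shear--Dominated Era (\emph{Bianchi type--I})}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Primordial Gravitational Waves (\textbf{PGW}) record the expansion history through their Spectral Energy Density (\textbf{SED}). We determine the present, sky--averaged SED in a radiation--filled \emph{Bianchi type--I} universe with a long initial era of shear domination. We use the linearized Einstein equations with both polarizations, their coupling to sound waves, and all directions of propagation. For scale--invariant initial data we prove that the spectrum tends to a shape fixed by the Kasner parameter $u\ge1$ alone, with a relative error that vanishes uniformly in frequency. The low--frequency plateau exceeds the isotropic one by a factor that we obtain in closed form. At high frequency
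\[
\Omega_{\rm GW}\propto f^{\nu},\qquad \nu=\frac{2-u^2}{(1+u)^2}\in\left(-1,\tfrac14\right].
\]
Thus shear does not produce the index $+1$ of a stiff fluid, although both give the same mean expansion, and the spectrum is red for $u>\sqrt2$. The waves become completely linearly polarized and, in the triaxial case, concentrate on one great circle of the sky.
\end{abstract}

\section{Introduction}

Gravitational Waves (\textbf{GW}) can probe the expansion before nucleosynthesis, an epoch during which isotropy has not been tested. In an isotropic radiation era, scale--invariant PGW have a flat SED~\cite{WK}. An earlier era of stiff matter makes it grow as $f$~\cite{Gio,BB}. The shear of a \emph{Bianchi type--I} universe enters the Friedmann equation exactly as stiff matter does, and it is natural to ask what spectrum it leaves.

Mohammadi and Malekolkalami~\cite{MM} studied this question for the radiation era. They used a scalar wave equation, the single direction $k_x=k_y=k_z$, and initially frozen amplitudes. They concluded that the isotropic and anisotropic spectra agree today.

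The true perturbations do not obey the scalar equation, because shear couples the polarizations to each other and to the matter~\cite{PMS,TD,CS,PPU}. One polarization is amplified in a Kasner era~\cite{PPU2,GKP}. Kofman, Uzan and Pitrou~\cite{KUP} solved the vacuum equations by Bessel functions for wave vectors along a principal axis. The work closest to ours is that of Furuya, Niiyama and Sendouda~\cite{FNS} on the triaxial Kasner--de~Sitter universe. They found strongly anisotropic sky maps, using numerical integration and estimates that treat the wave vector as aligned with one axis at a time. Rigorous results on Kasner backgrounds~\cite{Li,SS,Pet} describe scattering and instability towards the singularity. To our knowledge, the sky--averaged SED that survives into a radiation era has not been determined.

Here we obtain it, with proofs, in the limit of a long shear era (Theorem~\ref{main}). The main difficulty is that the energy comes from an exponentially thin set of initial directions, whose wave vectors are turning from one axis to another just as they enter the horizon. As a result, the spectral index differs from that of every axis--aligned wave. A thin set of wave vectors dominates in a similar way in the kinematic dynamo of Zel'dovich, Ruzmaikin, Molchanov and Sokoloff~\cite{ZRMS}. Throughout, we work in linear perturbation theory and treat the radiation as an irrotational perfect fluid.

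Section~2 derives the evolution equations, and Section~3 controls their solutions uniformly in the wave vector. Section~4 gives the power spectrum. Open questions and conclusions follow in Sections~5 and~6.

\section{Evolution Equations}

\subsection{The background}

We set $8\pi G=1$. The Kasner exponents are
\begin{equation}
(p_1,p_2,p_3)=\frac{(-u,\;1+u,\;u+u^2)}{1+u+u^2},\qquad 1\le u<\infty .
\end{equation}
This covers every case except the flat one, $(0,0,1)$. Define
\begin{equation}
s_j=3p_j-1,\qquad \beta=s_2-s_1,\qquad \gamma=s_3-s_1 .
\end{equation}
Then $\sum s_j=0$, $\sum s_j^2=6$, $s_1\ge-2$, $1\le s_3<2$, $\gamma\ge3$ and $2\gamma-\beta=3s_3$. Also $0<\beta\le\gamma$, with equality only in the axisymmetric case $u=1$.

The exact radiation solution~\cite{Jac} can be written as
\begin{equation}\label{bg}
ds^2=-a^6d\tau^2+\sum_j a_j^2\,dx_j^2,\qquad a_j=a\,e^{s_j\tau},\qquad a=\frac1{\sinh|\tau|},\qquad \rho=3p=\frac{3}{a^4},
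\end{equation}
with $-\infty<\tau<0$. A prime denotes $d/d\tau$. We put $\cH=a'/a=\coth|\tau|$, so that $\cH^2=1+a^2$ and $\cH'=a^2$. The Hubble rate $H=\cH/a^3$ obeys $H^2=a^{-6}+a^{-4}$. Shear and radiation are therefore equal at $a=a_*=1$, and the universe becomes isotropic as $\tau\to0$.

For a comoving wave vector $\mathbf k$, let $k=(\sum k_j^2)^{1/2}$. The present frequency is $f=kf_*$, where $f_*=a_*H_*/(2\sqrt2\,\pi a_0)$. The physical wave number is $q=\omega/a^3$, and its direction in the orthonormal frame $\hat x_j$ is $n$, where
\begin{equation}
\omega^2=a^4\sum_jk_j^2e^{-2s_j\tau},\qquad n_j=\frac{a^2k_je^{-s_j\tau}}{\omega}.
\end{equation}
Let $S={\rm diag}(s_j)$. Complete $n$ to an orthonormal frame $(n,e_1,e_2)$, transported by $e_A'=v_An$, and set
\begin{gather}
\sigma=n\cdot Sn,\qquad v_A=e_A\cdot Sn,\qquad \lambda=\omega'/\omega=2\cH-\sigma,\nonumber\\
b=\left(\tfrac12(e_1\cdot Se_1-e_2\cdot Se_2),\;e_1\cdot Se_2\right),\qquad c=\left(v_1^2-v_2^2,\;2v_1v_2\right).
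\end{gather}
Since $n'=-\sum v_Ae_A$, we have
\begin{equation}\label{kin}
\sigma'=-2|v|^2,\qquad b'=c,\qquad \lambda'=2a^2+2|v|^2 .
\end{equation}
Finally let $\epsilon=\cH/\omega=H/q$. From $s_1\le\sigma\le s_3<2$ we get
\begin{equation}\label{mono}
(2-s_3)\cH\le\lambda\le4\cH,\qquad 
\frac{\epsilon'}{\epsilon}=-\left(\cH+\cH^{-1}-\sigma\right)\le-\left(1-\frac{s_3}{2}\right)\cH .
\end{equation}
Each mode thus enters the horizon ($\epsilon=1$) exactly once.

\subsection{The perturbations}

A Fourier mode depends only on $\tau$ and $z=\mathbf k\cdot\mathbf x$. We can therefore use the standard reduction for two commuting Killing fields~\cite{Ger,BCIM}:
\begin{equation}
ds^2=g_2+R\,G_{AB}(dy^A+\mathsf A^A)(dy^B+\mathsf A^B),\qquad \det G=1 .
\end{equation}
Here $g_2$ is a metric in the $(\tau,z)$ plane, and $\mathbf x\mapsto(z,y^A)$ is linear with unit Jacobian. The fluid has a potential $\phi$, with $\Theta^2=-(\nabla\phi)^2$ and $p=\Theta^4$. The equations for the one--forms $\mathsf A^A$ state that their momenta $P_A$, the twist constants, are independent of $\tau$ and $z$. A mode with $\mathbf k\neq0$ leaves them unperturbed. Eliminating $\mathsf A^A$ gives the action
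\begin{equation}\label{act}
\int d\tau\,dz\sqrt{-g_2}\left[\frac R2\,{\cal R}(g_2)+\frac{(\nabla R)^2}{4R}-R\,|\nabla G|^2-\frac{G^{AB}P_AP_B}{4R^2}+R\,p\right].
\end{equation}
The metric $|dG|^2=\frac18{\rm tr}(G^{-1}dG)^2$ is that of a hyperbolic plane of curvature $-4$. We denote its covariant derivative by $\cal D$.

Since $\lambda>0$, we may choose the gauge $R=\omega(\tau)$, $g_2=-N^2d\tau^2+L^2dz^2$. Put $\alpha=N/(LR)$ and $U=N^2G^{AB}P_AP_B/(4R^3)$. Varying (\ref{act}) with respect to $G$, the conformal factor of $g_2$, its shift, and $\phi$ gives
\begin{equation}\label{nl}
\begin{gathered}
{\cal D}_\tau G'-\frac{\alpha'}{\alpha}G'-\alpha R^2{\cal D}_z(\alpha\,\partial_zG)+\tfrac12{\rm grad}_G\,U=0,\qquad
\lambda'-\lambda\frac{\alpha'}\alpha=N^2(\rho-p)+2U,\\
\lambda\,\partial_z\ln N=2\langle G',\partial_zG\rangle+4\Theta^2\phi'\partial_z\phi,\qquad
\left(\Theta^2\phi'/\alpha\right)'=R^2\partial_z\left(\alpha\Theta^2\partial_z\phi\right).
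\end{gathered}
\end{equation}
In the background $N=a^3$, $\alpha=1$, $\phi'=a^2$ and $G'=b$. The $G$--orthonormal components of $P_A$ are $2R^{3/2}v_A/a^3$.

Write the perturbation of the transverse metric in the frame $e_A$ as $2h_{AB}$, with $h_{11}=-h_{22}=h_+$ and $h_{12}=h_\times$, and let $h=(h_+,h_\times)$. Write also $N=a^3e^\psi$ and $\delta\phi=a\chi/\sqrt6$. The residual gauge freedom changes neither $h$ nor $\chi$. We have
\[
U=e^{2\psi}\left(|v|^2-2c\cdot h+2|v|^2|h|^2+\dots\right),\qquad
\delta_\Theta\equiv\frac{\delta\Theta}{\Theta}=\frac{\chi'+\cH\chi}{\sqrt6\,a}-\psi .
\]
The linearization of (\ref{nl}) is
\begin{equation}\label{lin}
\begin{gathered}
h''+\omega^2h-4\left(|b|^2h-(b\cdot h)b\right)+2|v|^2h-b\,\delta\alpha'-2c\,\psi=0,\\
\lambda\,\delta\alpha'=4c\cdot h-2\lambda'\psi-8a^2\delta_\Theta,\\
\lambda\psi=2b\cdot h+\frac{4a}{\sqrt6}\chi,\qquad
(3\delta_\Theta+\psi-\delta\alpha)'+\frac{\omega^2\chi}{\sqrt6\,a}=0 .
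\end{gathered}
\end{equation}
The third term of the first line is the curvature term of the Jacobi equation. The two remaining Einstein equations follow from the $z$ and $\tau$ components of the Bianchi identity, because $\mathbf k\ne0$ and $\lambda\neq0$.

We now eliminate $\psi$ and $\delta\alpha'$, using (\ref{kin}). With $g=8a/(\sqrt6\lambda)$, the result is
\begin{align}
h''+\omega^2h+g\,b\,\chi'={}&\left(4|b|^2-2|v|^2\right)h+\left(\frac{8(a^2-|v|^2)}{\lambda^2}-4\right)(b\cdot h)\,b\nonumber\\
&+\frac4\lambda\left[(c\cdot h)\,b+(b\cdot h)\,c\right]+g\left(c-\frac{2+2|v|^2-\cH\sigma}{\lambda}\,b\right)\chi,\label{eh}\\
\chi''+\tfrac13\omega^2\chi-g\,b\cdot h'={}&\left(1-g^2|v|^2\right)\chi+2g\left(c-\frac{2|v|^2}{\lambda}\,b\right)\cdot h .\label{ec}
\end{align}
Setting $a=0$ and $\cH=1$ in the coefficients of (\ref{eh}), with $\omega$ kept, recovers the vacuum equations of~\cite{PPU,KUP}.

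For $X=(h_+,h_\times,\chi)$ the system has the form
\begin{equation}\label{sys}
X''+\mathsf BX'+(\omega^2\mathsf K+\mathsf M)X=0,\qquad \mathsf K={\rm diag}(1,1,\tfrac13),\qquad \mathsf B^{T}=-\mathsf B .
\end{equation}
The entries of $\mathsf B$ and $\mathsf M$ are polynomials in the frame components and in the bounded quantities $1/\lambda$, $a/\lambda$ and $\cH/\lambda$. They are therefore bounded and Lipschitz in the frame, uniformly in $\tau$ and $\mathbf k$. The scalar wave equation corresponds to dropping $\mathsf B$ and $\mathsf M$.

\section{Solutions of the Evolution Equations}

We use the norm $\|X\|=|X|+|X'|/\cH$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line. Unless stated otherwise they depend only on $u$ and on a number $r$, which we fix with
\begin{equation}\label{r}
\max(1,\gamma-\beta)<r<\gamma-\beta/2 .
\end{equation}
Such an $r$ exists because $\gamma-\beta/2=3s_3/2\ge3/2$. The coefficients of (\ref{sys}) are real, so it suffices to treat real solutions.

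\subsection{Outside the horizon}

The first lemma turns the axis--by--axis estimate of~\cite{FNS} into a uniform upper bound that includes the fluid.

\begin{lemma}\label{out}
If $\tau_a\le\tau_b\le-1$ and $\epsilon(\tau_b)\ge1$, then $\|X(\tau_b)\|\le Ce^{\gamma(\tau_b-\tau_a)}\|X(\tau_a)\|$. If also $n_1^2\ge\frac12$ on $[\tau_a,\tau_b]$, then $\gamma$ may be replaced by $r$.
\end{lemma}

\begin{proof}
If $u=1$, rotate about $\hat x_1$ so that $k_3=0$. In all cases, the ratio of two nonzero components of $n$ is then a nonconstant exponential in $\tau$. Hence $[\tau_a,\tau_b]$ splits into at most three intervals $[\tau_-,\tau_+]$, on each of which one $|n_j|$ is the largest.

On such an interval the other components of $n$, and therefore $|v|$, are $O(\varrho)$, where $\varrho=e^{-\kappa(\tau-\tau_-)}+e^{-\kappa(\tau_+-\tau)}$. The frame has derivative $O(|v|)$. Integrating from the midpoint shows that it is within $O(\varrho)$ of a constant frame with $n=\pm\hat x_j$. Moreover $\int(\varrho+a+\omega^2)\,d\tau\le C$, by (\ref{mono}). So the first--order form of (\ref{sys}) differs, by a matrix of bounded $L^1$ norm, from that of the constant system
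\begin{equation}\label{const}
h''=4\left(|b|^2h-(b\cdot h)b\right),\qquad \chi''=\chi .
\end{equation}
Its exponents are $0,0,\pm1,\pm2|b|$, with $2|b|=\gamma-\beta,\ \gamma,\ \beta$ for $j=1,2,3$. None exceeds $\gamma$, and $\gamma$ is simple when it occurs. For $j=1$ all are less than $r$. Gronwall's inequality on each interval gives both claims.
\end{proof}

\subsection{Across and inside the horizon}

\begin{lemma}\label{cross}
Let $X$ solve (\ref{sys}) with a source $\mathsf f$ on the right. If $0\le\tau_b-\tau_a\le\Lambda$ and $\epsilon(\tau_b)\ge1/\Lambda$, then
\[
\|X(\tau_b)\|\le C_\Lambda\left(\|X(\tau_a)\|+\int_{\tau_a}^{\tau_b}\frac{|\mathsf f|}{\cH}\,d\tau\right).
\]
\end{lemma}

\begin{proof}
The function $\cH$ increases, and $\cH(\tau)\le1+1/|\tau|$. So $(\tau-\tilde\tau)\cH(\tilde\tau)\le\Lambda+1$ for $\tilde\tau\le\tau$ in the interval. Taylor's formula gives $\|X(\tau)\|\le(\Lambda+2)\left(\|X(\tau_a)\|+\int_{\tau_a}^{\tau}|X''|/\cH\right)$. Now $|X''|/\cH\le C(1+\omega^2/\cH)\|X\|+|\mathsf f|/\cH$, and (\ref{mono}) gives $\int\omega^2\cH^{-1}d\tau=\int\cH\epsilon^{-2}d\tau\le C\Lambda^2$. Apply Gronwall's inequality.
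\end{proof}

Define the wave actions
\begin{equation}
I_i=\frac{h_i'^2+\omega^2h_i^2}{\omega}\quad(i=+,\times),\qquad \It=I_++I_\times+\frac{\chi'^2+\omega^2\chi^2/3}{\omega}.
\end{equation}

\begin{lemma}\label{in}
If $\epsilon(\tau_a)\le1$, then for all $\tau\ge\tau_a$
\[
C^{-1}\It(\tau_a)\le\It(\tau)\le C\It(\tau_a),\qquad |I_i(\tau)-I_i(\tau_a)|\le C\epsilon(\tau_a)\It(\tau_a).
\]
In particular, the limits $I_i^\infty$ as $\tau\to0$ exist.
\end{lemma}

\begin{proof}
Put $w=\sqrt\omega X$ and $d\eta=\omega\,d\tau$, and let a dot denote $d/d\eta$. Since $\lambda^2+\lambda'=O(\cH^2)$, equation (\ref{sys}) becomes
\[
\ddot w+\omega^{-1}\mathsf B\dot w+\mathsf Kw=O(\epsilon^2)w .
\]
The energy $E=|\dot w|^2+w\cdot\mathsf Kw$ is comparable to $\It$, and $E_i=\dot w_i^2+w_i^2=I_i+O(\epsilon)E$. Because $\mathsf B$ is antisymmetric, $\dot E=O(\epsilon^2)E$. By (\ref{mono}), $\int\epsilon^2d\eta=\int\epsilon\cH\,d\tau\le C\epsilon(\tau_a)$. This proves the first claim.

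Next, $\dot E_i=-2(gb_i/\omega)\dot w_i\dot w_\chi+O(\epsilon^2)E$. Sound and GW have different speeds, which gives
\[
2\dot w_i\dot w_\chi=\frac{d}{d\eta}\left(3w_i\dot w_\chi-\dot w_iw_\chi\right)+O(\epsilon)E .
\]
The factor $gb_i/\omega$ is $O(\epsilon)$ and its $\eta$--derivative is $O(\epsilon^2)$. Integration by parts proves the second claim.
\end{proof}

To join the three regimes, define
\begin{equation}\label{tk}
\tau_k=\min\left\{-1,\;-\frac{\ln 4k}{2-s_1}\right\},\qquad W(x)=\min\left\{1,\;|x|^{-2(\gamma-r)/\beta}\right\}.
\end{equation}
By (\ref{r}), $W$ is integrable on the real line. Let $\tau_{(\Lambda)}$ be the time at which $\epsilon=1/\Lambda$. In every direction,
\begin{equation}\label{facts}
\tau_{(\Lambda)}-\tau_k\le C_\Lambda,\qquad k\,\cH(\tau_{(\Lambda)})\le C_\Lambda(1+k).
\end{equation}
Indeed, $a\ge2e^\tau$ gives $\omega\ge4ke^{(2-s_1)\tau}$. So either $\tau_k=-1$ or $\omega(\tau_k)\ge1$, and the first bound follows from (\ref{mono}). The second holds because $\cH$ is bounded for $\tau\le-1$, while $\omega\ge\kappa k\cH^2$ for $\tau\ge-1$.

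\begin{lemma}\label{maj}
Let $x\ne0$ and $\tau_x=\tau_k-\beta^{-1}\ln|x|$. Suppose that $n_1^2\ge\frac12$ for $\tau\ge\tau_x$. If $\tau_a\le\min(\tau_k,\tau_x)$ and $\epsilon(\tau_a)\ge1$, then at all times after horizon entry
\[
k\It\le C(1+k)\,e^{2\gamma(\tau_k-\tau_a)}\,W(x)\,\|X(\tau_a)\|^2 .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{out} up to $\min(\tau_k,\tau_{(1)})$, with rate $\gamma$ before $\tau_x$ and rate $r$ afterwards. This bounds $\|X\|^2$ by $Ce^{2\gamma(\tau_k-\tau_a)}W(x)\|X(\tau_a)\|^2$. Lemma~\ref{cross} and (\ref{facts}) extend the bound to $\tau_{(1)}$, where $\It\le\cH\|X\|^2$. Now use (\ref{facts}) and Lemma~\ref{in}.
\end{proof}

\subsection{Waves in a principal plane}

Suppose $k_j=0$, and take $\hat x_j$ as one of the $e_A$. Then $b_\times=c_\times=0$, so $h_\times$ decouples in (\ref{eh}) and (\ref{ec}). For $Z\propto a_j^2/\omega$ we have $Z'/Z=2s_j+\sigma=\pm2|b|$, and (\ref{kin}) gives $Z''/Z=4|b|^2-2|v|^2$. Therefore
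\begin{equation}\label{plane}
h_\times''+\left(\omega^2-\frac{Z''}{Z}\right)h_\times=0 .
\end{equation}
Take $\mathbf k=k(\cos\varphi,\sin\varphi,0)$ with $0<\varphi<\pi$. Then
\begin{equation}\label{Z}
\omega^2=\frac{k^2\left(e^{-2s_1\tau}\cos^2\varphi+e^{-2s_2\tau}\sin^2\varphi\right)}{\sinh^4\tau},\qquad
Z=\frac{e^{\gamma\tau}}{\sqrt{1+e^{2\beta\tau}\cot^2\varphi}} .
\end{equation}
The function $V=Z''/Z-\gamma^2-\omega^2$ is $O(e^{2\beta\tau}\cot^2\varphi+\omega^2)$. So the Volterra equation
\begin{equation}\label{volt}
y(\tau)=e^{\gamma\tau}+\frac1\gamma\int_{-\infty}^\tau\sinh\left(\gamma(\tau-\tilde\tau)\right)V(\tilde\tau)\,y(\tilde\tau)\,d\tilde\tau
\end{equation}
defines a solution $y$ of (\ref{plane}). It satisfies $e^{-\gamma\tau}(y,y')=(1,\gamma)+O(\int_{-\infty}^\tau|V|)$ as long as this integral is bounded. Let $J(k,\varphi)$ be its final action $I_\times^\infty$, and define
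\begin{equation}\label{F}
F(k)=\frac1\pi\int_0^\pi\frac{k\,J(k,\varphi)}{\sin^2\varphi}\,d\varphi .
\end{equation}
This function depends only on $u$. It will be the shape of the spectrum.

\begin{proposition}\label{shape}
$F$ is finite, positive and continuous. As $k\to0$, $F(k)\to1$. As $k\to\infty$,
\begin{equation}\label{nu}
F(k)\sim F_\infty k^{\nu},\qquad \nu=1-\frac{3p_3-1}{1-p_1}=\frac{2-u^2}{(1+u)^2},
\end{equation}
where $0<F_\infty<\infty$ is given by (\ref{Finf}) below.
\end{proposition}

\begin{proof}
Put $\cot\varphi=xe^{-\beta\tau_k}$, so that $n_1/n_2=xe^{\beta(\tau-\tau_k)}$. Lemma~\ref{maj} with $\tau_a\to-\infty$ gives
\begin{equation}\label{Jb}
kJ\le C(1+k)e^{2\gamma\tau_k}W(x),\qquad\mbox{while}\qquad F(k)=\frac{e^{-\beta\tau_k}}{\pi}\int_{-\infty}^{\infty}kJ\,dx .
\end{equation}
By Lemma~\ref{in}, $J$ is positive and is a locally uniform limit of continuous functions. So $F$ is finite, positive and continuous. By (\ref{Jb}), both limits may be taken under the integral.

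\emph{Low frequency.} Fix $\varphi$, a large $\Lambda$ and a small $\delta>0$. As $k\to0$, $(y,y')\to(Z,Z')$ at $\tau=-\delta$, and $Z(-\delta)=\sin\varphi+O(\delta)$. On $[-\delta,0)$ we have $\omega^2=k^2\tau^{-4}(1+O(\delta))$. Hence the bounded function
\[
y_0=\sin\varphi\;\frac{|\tau|}{k}\sin\frac{k}{|\tau|}
\]
solves (\ref{plane}) up to a source $O(1+\delta\,\omega^2)$. Lemma~\ref{cross} gives $\|y-y_0\|\le C_\Lambda\delta+o(1)$ at $\tau_{(\Lambda)}$. At that time $k\omega=\Lambda^2(1+O(\delta))$, and $y_0$ has $kI_\times=\sin^2\varphi+O(\delta+1/\Lambda)$. By Lemma~\ref{in}, the later relative change of the action of $y$ is $O(1/\Lambda)$. Let $k\to0$, then $\delta\to0$, then $\Lambda\to\infty$. We obtain $kJ\to\sin^2\varphi$, so $F\to1$.

\emph{High frequency.} Fix $x\neq0$ and put $\bar\tau=\tau-\tau_k$. As $k\to\infty$,
\begin{equation}\label{kas}
\omega^2\to e^{2(2-s_1)\bar\tau}\left(1+x^{-2}e^{-2\beta\bar\tau}\right),\qquad 
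e^{-\gamma\tau_k}Z=\frac{e^{\gamma\bar\tau}}{\sqrt{1+x^2e^{2\beta\bar\tau}}} .
\end{equation}
The convergence is locally uniform, with a uniform exponential bound as $\bar\tau\to-\infty$. By (\ref{volt}), $e^{-\gamma\tau_k}y$ converges, together with its derivative, to the solution $\sim e^{\gamma\bar\tau}$ of (\ref{plane}) with the coefficients (\ref{kas}).

The proof of Lemma~\ref{in}, with $\cH=1$, shows that this limiting solution has a final action $J_K(x)>0$ as $\bar\tau\to\infty$. The $O(\epsilon)$ bound of that lemma is uniform in $k$, so $e^{-2\gamma\tau_k}J\to J_K(x)$. Finally, $e^{(2\gamma-\beta)\tau_k}=(4k)^{-3s_3/(2-s_1)}=(4k)^{\nu-1}$. Equation (\ref{Jb}) now gives (\ref{nu}), with
\begin{equation}\label{Finf}
F_\infty=\frac{4^{\nu-1}}{\pi}\int_{-\infty}^\infty J_K(x)\,dx .
\end{equation}
The integral is finite because $J_K\le CW$.
\end{proof}

\section{The Power Spectrum}

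\subsection{Initial conditions and the SED}

We prescribe statistically homogeneous data at $\tau=-T$, where $a=a_r$. A long shear era means that $e^T\simeq2a_*/a_r$ is large. Let $\mathbf q$ be the physical wave vector at that time, and let $m=n(-T)$ be its direction.

Only modes outside the horizon, $q\le H$, are excited. Their spectrum is scale--invariant: the covariance of $(X,X')$ per $d^3q/(4\pi q^3)$ is $\frac18\Delta^2Q(m)$. Here $Q$ is any fixed covariance, continuous as a tensor field on the sphere. It may include velocities, density perturbations and cross--correlations.

The basic example is that of isotropic, unpolarized, \emph{frozen} data, which correspond to the initial conditions of~\cite{MM}:
\begin{equation}\label{frozen}
\langle h_ih_{i'}^*\rangle_Q=\tfrac12\delta_{ii'},\qquad h'=\chi=\chi'=0 .
\end{equation}
In this case $\Delta^2$ is the usual tensor amplitude, $\langle\delta g_{ij}\delta g^{ij}\rangle=\int\Delta^2\,d\ln q$.

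At late times a mode has GW energy density $(|h'|^2+\omega^2|h|^2)/a^6\simeq kI/a^4$, where $I=I_+^\infty+I_\times^\infty$. Its ratio to $\rho$ is $kI/3$, and this ratio is then conserved. As usual, we obtain the present SED by multiplying by the present radiation parameter $\Omega_r$. This applies to modes entering the horizon before matter domination, and neglects changes in the number of particle species. At fixed $m$ we have $d\ln q=d\ln k$, so
\begin{equation}\label{Om}
\Omega_{\rm GW}(k)=\Omega_{\rm iso}\int\frac{d^2m}{4\pi}\;k\,\langle I\rangle_Q,\qquad \Omega_{\rm iso}=\frac{\Omega_r\Delta^2}{24},
\end{equation}
with $I=0$ for unexcited modes. The constant $\Omega_{\rm iso}$ is the standard plateau of the isotropic radiation era.

The large parameter in what follows is
\begin{equation}
D=T+\tau_k .
\end{equation}
The limit $D\to\infty$ means $1+k\ll e^{(2-s_1)T}$. No mode is excited for $k>Ce^{(2-s_1)T}$, so this limit covers the whole spectrum except the neighbourhood of its upper end.

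One combination of the initial data will matter. For $m=(0,\cos\vartheta,\sin\vartheta)$ and $e_1=\hat x_1$, let
\begin{equation}\label{xi}
\xi(\vartheta)=\frac{h_\times'+(\gamma\cos^2\vartheta+\beta\sin^2\vartheta)\,h_\times}{2\gamma}\bigg|_{\tau=-T},\qquad
\cA=\frac14\int_0^{2\pi}|\cos\vartheta|^3\,\langle|\xi|^2\rangle_Q\,d\vartheta .
\end{equation}
For $u=1$ the factor $|\cos\vartheta|^3$ is omitted.

\begin{theorem}\label{main}
Fix $u\ge1$ and $Q$. As $D\to\infty$, uniformly in $k>0$,
\begin{equation}\label{result}
\boxed{\;\Omega_{\rm GW}(k)=\Omega_{\rm iso}\,\left(\frac{2a_*}{a_r}\right)^{9p_3-3}F(k)\,\left[\cA+o(1)\right].\;}
\end{equation}
Here $F(k)\to1$ as $k\to0$, and $F(k)\sim F_\infty k^{(2-u^2)/(1+u)^2}$ as $k\to\infty$. For the frozen data (\ref{frozen}),
\begin{equation}\label{A}
\cA=\frac1{12}\left(1-\frac{2\zeta}{5}+\frac{3\zeta^2}{35}\right),\quad \zeta=\frac{u^2-1}{u^2+2u}\quad(u>1),\qquad\quad \cA=\frac{\pi}{16}\quad(u=1).
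\end{equation}
If $\cA>0$, the following also hold in the same limit.
\begin{enumerate}
\item[(i)] For $u>1$, the fraction of the energy propagating outside any fixed angle from the plane $k_3=0$ tends to zero.
\item[(ii)] The fraction of the energy in the $\times$ polarization tends to one. Here $e_2$ is along the transverse projection of $\hat x_3$ for $u>1$, and is normal to $\hat x_1$ and $\mathbf k$ for $u=1$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the theorem}

\emph{Step 1: a bound for all directions.} Write
\[
m=\left(m_1,\sqrt{1-m_1^2}\cos\vartheta,\sqrt{1-m_1^2}\sin\vartheta\right),\qquad m_1=xe^{-\beta D},\qquad d^2m=e^{-\beta D}dx\,d\vartheta .
\]
Since $n_j\propto m_je^{-s_j(\tau+T)}$, we have $n_1^2\ge\frac12$ whenever $|x|e^{\beta(\tau-\tau_k)}\ge1$. Also $\tau_x\ge-T$, because $|m_1|\le1$. Lemma~\ref{maj} with $\tau_a=-T$ gives
\begin{equation}\label{dom}
k\langle I\rangle_Q\le C(1+k)e^{2\gamma D}W(x),
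\end{equation}
where $C$ now also depends on $Q$. We set $I=0$ for $|x|>e^{\beta D}$.

\medskip
\emph{Step 2: geometry of a fixed rescaled direction.} Fix $x\ne0$ and $\vartheta$ with $\cos\vartheta\neq0$. By reflection we may assume $\cos\vartheta>0$. If $u=1$, rotate about $\hat x_1$ so that $\vartheta=0$ in Steps 2--4. In these steps the constants may depend on $x$ and $\vartheta$, but not on $k$ or $T$, and we take $\|X(-T)\|\le1$. We have
\[
\frac{n_1}{n_2}=\frac{x\,e^{\beta(\tau-\tau_k)}}{\sqrt{1-m_1^2}\,\cos\vartheta},\qquad \frac{n_3}{n_2}=e^{-(\gamma-\beta)(\tau+T)}\tan\vartheta .
\]
Let $\tau_c=-T+D/2$ be the midpoint of $[-T,\tau_k]$. Before $\tau_c$ we have $n_1=O(e^{-\kappa D})$, and after $\tau_c$ we have $n_3=O(e^{-\kappa D})$. The time integrals of $|n_1|$ and $|n_3|$ over these ranges obey the same bounds.

Choose $(e_1,e_2)=(\hat x_1,\hat x_3)+O(e^{-\kappa D})$ at $\tau_c$. Since $(e_1\cdot\hat x_1)'=v_1n_1$ and $(e_2\cdot\hat x_3)'=v_2n_3$,
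\begin{equation}\label{frames}
e_1=\hat x_1+O(e^{-\kappa D})\ \mbox{ on }[-T,\tau_c],\qquad e_2=\hat x_3+O(e^{-\kappa D})\ \mbox{ on }[\tau_c,0).
\end{equation}
At $\tau_k$, $|n_1|$ is bounded below, so $\omega=a^2|k_1|e^{-s_1\tau_k}/|n_1|\le C$ by (\ref{tk}). By (\ref{mono}), $\omega=O(e^{-\kappa D})$ on $[-T,\tau_c]$. In particular, the mode is excited for large $D$. By Lemmas~\ref{out} and~\ref{cross}, the propagator between any two times $\tau_a\le\tau_b$ in $[-T,\tau_k]$ has norm at most $Ce^{\gamma(\tau_b-\tau_a)}$.

\medskip
\emph{Step 3: evolution before $\tau_c$.} Here the coefficients of (\ref{sys}) are within $O(e^{-\kappa D})$ of those obtained by setting $a=0$ and $m_1=0$ and dropping $\omega^2$. In this limiting system $h_\times$ decouples. With $\hat\tau=\tau+T$, equation (\ref{plane}) for $j=1$ reads
\[
h_\times''=\frac{Z_1''}{Z_1}h_\times,\qquad Z_1^{-2}=e^{2\gamma\hat\tau}\cos^2\vartheta+e^{2\beta\hat\tau}\sin^2\vartheta .
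\]
Its solution is
\[
h_\times=Z_1\left[h_\times|_{\hat\tau=0}+2\gamma\,\xi\int_0^{\hat\tau}Z_1^{-2}\right],\qquad\mbox{so}\qquad e^{-\gamma\hat\tau}(h_\times,h_\times')\to\xi\cos\vartheta\,(1,\gamma).
\]
The coefficients of the $(h_+,\chi)$ block tend to constants with exponents $0,0,\pm1$, as in (\ref{const}). These components are therefore $o(e^{\gamma\hat\tau})$.

By Duhamel's formula and the propagator bound, the true and limiting solutions differ at $\tau_c$ by $O(De^{-\kappa D}e^{\gamma D/2})$. With $\mathsf e=(0,1,0)$, we conclude that
\begin{equation}\label{mid}
(X,X')(\tau_c)=e^{\gamma D/2}\left[\xi\cos\vartheta\,(\mathsf e,\gamma\mathsf e)+o(1)\right].
\end{equation}

\emph{Step 4: evolution after $\tau_c$.} Compare $X$ with the solution
\[
\tilde X=\xi\cos\vartheta\;e^{\gamma T}y\,\mathsf e
\]
whose wave vector is $k(\cos\varphi,\sin\varphi,0)$, with $\cot\varphi=xe^{-\beta\tau_k}/\cos\vartheta$. By (\ref{volt}), $\tilde X$ also satisfies (\ref{mid}). By Step~2, on $[\tau_c,0)$ the matrices $\mathsf B,\mathsf M$ of the two modes differ by $O(e^{-\kappa D})$, and the ratio of their frequencies is $1+O(e^{-\kappa D})$.

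Duhamel's formula gives $\|X-\tilde X\|=o(e^{\gamma D})$ at $\tau_k$. For any fixed large $\Lambda$, Lemma~\ref{cross} and (\ref{facts}) extend this to $\tau_{(\Lambda)}$, where both solutions have norm at most $C_\Lambda e^{\gamma D}$. By (\ref{facts}), their values of $kI_i$ at that time differ by $o\left((1+k)e^{2\gamma D}\right)$.

By Lemmas~\ref{in} and~\ref{maj}, each $kI_i$ changes afterwards by at most $C\Lambda^{-1}(1+k)e^{2\gamma D}$, with $C$ independent of $\Lambda$. Letting $D\to\infty$ and then $\Lambda\to\infty$, we find, uniformly in $k$,
\begin{equation}\label{point}
\frac{kI_+^\infty}{(1+k)e^{2\gamma D}}\to0,\qquad
\frac{k\left|I_\times^\infty-|\xi|^2\cos^2\vartheta\;e^{2\gamma T}J(k,\varphi)\right|}{(1+k)e^{2\gamma D}}\to0 .
\end{equation}

\emph{Step 5: integration over the sky.} The limits (\ref{point}) are uniform on bounded initial data, and $Q$ is continuous. They therefore hold after averaging with $Q$. By (\ref{Jb}) and (\ref{dom}), both averaged expressions are bounded by $CW(x)$, with $C$ independent of $x$ and $\vartheta$. Dominated convergence then applies along any sequence $(k,T)$ with $D\to\infty$.

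We have $e^{-\beta D}|dx|=e^{-\beta T}|\cos\vartheta|\,d\varphi/\sin^2\varphi$, where $\cos\vartheta$ is replaced by $1$ if $u=1$. Using $2\gamma-\beta=3s_3$, equation (\ref{Om}) becomes
\[
\frac{\Omega_{\rm GW}(k)}{\Omega_{\rm iso}}=e^{3s_3T}\left[\cA\,F(k)+o\left((1+k)e^{3s_3\tau_k}\right)\right].
\]
By (\ref{tk}) and Proposition~\ref{shape}, both $(1+k)e^{3s_3\tau_k}$ and $F(k)$ are comparable to $(1+k)^\nu$ for all $k>0$. Since $3s_3=9p_3-3$ and $e^T\sim2a_*/a_r$, this proves (\ref{result}).

For $u>1$ and almost every $(x,\vartheta)$ we have $k_3/k\to0$, so dominated convergence also gives (i). Statement (ii) follows in the same way from (\ref{frames}) and the first limit in (\ref{point}).

For frozen data, $\langle|\xi|^2\rangle_Q=\frac18(1-\zeta\sin^2\vartheta)^2$ with $\zeta=1-\beta/\gamma$. For $u>1$ this gives $\cA=\frac18\int_0^1(1-t^2)(1-\zeta t^2)^2dt$, and for $u=1$ it gives $\cA=2\pi/32$. These are the values in (\ref{A}). \qed

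\subsection{Comparison with isotropic models}

\emph{The plateau.} For frozen data and $f\ll f_*$, the spectrum exceeds the isotropic one by the factor $\cA\,(2a_*/a_r)^{9p_3-3}$, whose exponent lies in $[3,6)$. The agreement found in~\cite{MM} therefore fails when shear dominates initially. The background does become isotropic, but the excess is stored in the conserved wave action. The two cases in (\ref{A}) show that the limits $u\to1$ and $T\to\infty$ do not commute.

\emph{The index.} An isotropic universe with the same $H(a)$ has index $+1$ above $f_*$~\cite{Gio,BB}. With shear, the index decreases strictly from $1/4$ towards $-1$ as $u$ increases. It vanishes at $u=\sqrt2$. For scale--invariant data it determines all three Kasner exponents, through
\begin{equation}
u=\frac{\sqrt{2+\nu}-\nu}{1+\nu}.
\end{equation}
For comparison, the growing Bessel solutions of~\cite{KUP} along $\hat x_1,\hat x_2,\hat x_3$ have orders $\frac{u-1}{u+1}$, $1+\frac2u$ and $1+2u$. A Bessel order $\mu$ gives $kI\propto k^{1-2\mu}$, so their indices are $\frac{3-u}{1+u}$, $-1-\frac4u$ and $-1-4u$. None of these equals $\nu$.

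\emph{Nearly scale--invariant data.} Multiply the initial covariance by $(q/H)^{n_t}$, with $|n_t|<1/3$. In the variables of the proof, at $\tau=-T$,
\[
\frac qH=\frac{4k\,e^{\beta\tau_k-(2-s_2)T}\,(1+o(1))}{\sqrt{x^2+e^{2\beta\tau_k}\left(m_2^2+m_3^2e^{-2(\gamma-\beta)T}\right)}} .
\]
The second term under the root is at most $1$. After the numerator is factored out, the majorant $W$ is thus replaced by $(1+|x|^{-n_t})W$. This is integrable for $r$ close to its lower limit in (\ref{r}), because $2(\gamma-r)/\beta$ then approaches a number at least $4/3$. The same limits can therefore be integrated, and the integrand of (\ref{F}) acquires the weight $(k\sin\varphi)^{n_t}$. At high frequency and fixed $x$, $k\sin\varphi\propto k^{1-\beta/(2-s_1)}$. The index becomes
\begin{equation}
\nu+n_t\,\frac{u^2}{(1+u)^2}=\frac{2-(1-n_t)u^2}{(1+u)^2}.
\end{equation}

\section{Future Work}

The shape of $F$ near $f_*$ and the constant $F_\infty$ are determined by the single equation (\ref{plane}), but we have not evaluated them in closed form or numerically. Doing so would give templates for detectors. Our results are statements of linear theory, so they apply only when $\Delta$ is small enough for the amplified waves to remain a small perturbation. Back--reaction, vorticity, free--streaming particles and the exceptional exponents $(0,0,1)$ remain to be treated.

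\section{Conclusions}

We have determined the SED of PGW after a long shear--dominated era in a radiation--filled \emph{Bianchi type--I} universe.

\medskip\noindent
1) The present spectrum retains the early anisotropy. Its plateau is enhanced by $\cA\,(2a_*/a_r)^{9p_3-3}$, with $\cA$ given by (\ref{xi}) and, for frozen data, by (\ref{A}).

\medskip\noindent
2) For scale--invariant data with $\cA>0$, the shape of the spectrum is independent of the initial state. Above the isotropization frequency its index is $(2-u^2)/(1+u)^2$. This distinguishes shear from a stiff fluid and fixes the Kasner exponents.

\medskip\noindent
3) Initially isotropic and unpolarized waves become completely linearly polarized in this limit. In a triaxial universe they arrive from the great circle orthogonal to the axis of fastest early expansion.

\end{document}
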